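\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=$(\roman*)$,itemsep=1pt}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\X}{\mathbb X}
\newcommand{\cC}{\mathcal C}\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bU}{\mathbf U}\newcommand{\bu}{\mathbf u}\newcommand{\bx}{\mathbf x}
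\newcommand{\by}{\mathbf y}\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\sL}{\mathsf L}\newcommand{\sd}{\mathsf d}\newcommand{\sx}{\mathsf x}
\newcommand{\sa}{\mathsf a}\newcommand{\sk}{\mathsf k}\newcommand{\spd}{\mathsf c}
\newcommand{\bl}{\mathsf b}\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}

\begin{document}
\title{Time-inconsistent $N$-player games beyond dissipativity:\\ optimal convergence rates, and why uniqueness is not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field limit of sub-game--perfect Nash equilibria in non-Markovian games with mean--variance-type preferences and interaction through the controls. Possama\"i and Rossato proved convergence for strongly dissipative dynamics. We prove it, for every equilibrium and in every sub-game, whenever the limit game has a Lipschitz decoupling field. This covers the dissipative case, short horizons, and monotone games with moderate time inconsistency on any horizon. The condition is also necessary for a natural stability estimate. For interactions through Hilbert-valued statistics, the squared error has the optimal order $1/N$, although the field is only Lipschitz for the Wasserstein distance. Finally, we construct a smooth game with a unique mean-field equilibrium to which no sequence of Nash equilibria converges.

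\medskip\noindent{\bf Key words:} time inconsistency, mean-field games, sub-game--perfect equilibria, decoupling fields, convergence rates.
\end{abstract}

\section{Introduction}

This paper concerns large stochastic differential games in which rewards contain a non-linear function of conditional expectations, as they do under mean--variance preferences. The players are then time-inconsistent. Following Strotz \cite{St}, each of them is treated as a family of successive selves, and an equilibrium must resist deviations by any self of any player. Hern\'andez and Possama\"i \cite{HP} developed the non-Markovian theory for a single agent.

\medskip
Possama\"i and Rossato \cite{PR} described these equilibria by backward stochastic differential equations (BSDEs). Building on Possama\"i and Tangpi \cite{PT}, they proved convergence to the mean-field limit \cite[Theorem 5.3]{PR}. They assume that the mean-field equilibrium is unique, that an auxiliary $N$-particle system is well posed, and that the drift is dissipative with a constant that is large compared with the other data. Their bound on the squared error is a Wasserstein sampling error, which is logarithmic in $N$ on path space and depends on the dimension otherwise. Later work on time-inconsistent mean-field games, such as \cite{BWYZ,WZ}, addresses the limit game itself.

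\medskip
More is known for time-consistent players. Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL} deduce convergence from a smooth solution of the master equation; see Jackson and M\'esz\'aros \cite{JM} for that equation under interaction through the controls. Lacker \cite{La} shows by compactness that limit points are weak equilibria, whose measure flows may be random. Horst, Schmidek, and Zhang \cite{HSZ} treat quadratic BSDE systems with weak interactions. The work closest to ours in method is that of Mou and Zhang \cite{MZ}, on Markovian monotone games with $\cW_1$-Lipschitz data. They prove convergence on short intervals from deterministic configurations, and glue the intervals using the Lipschitz continuity of the limit value. We borrow this scheme, which goes back to Delarue \cite{De} for forward--backward equations.

\medskip
We call the game \emph{regular} if the limit system has a Lipschitz decoupling field on $[0,T]$. Theorem \ref{thm:main} gives convergence of values, states, and controls in every regular game, with no dissipativity and no auxiliary system. Strongly dissipative games are regular, so the estimate of \cite{PR} is a special case. Games on short horizons are regular too, and so are monotone games on any horizon if the time inconsistency is moderate (Theorem \ref{thm:reg}). The error is governed by the distance for which the \emph{data} are Lipschitz, and not by the distance for which the \emph{field} is Lipschitz. For data depending on Hilbert-valued statistics this gives the optimal rate $1/N$, on path space and without any differentiability in the measure. In that setting, regularity is equivalent to a uniform stability estimate for the $N$-player game (Corollary \ref{cor}).

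\medskip
One would like to delete dissipativity from \cite[Theorem 5.3]{PR} and keep only uniqueness of the limit. Theorem \ref{thm:counter} shows that this is impossible, even for smooth bounded data and non-degenerate noise. Selection among several mean-field equilibria is well documented \cite{CDFP,DF,DJS}, and Graber \cite{Gr} gives other examples of non-convergence. We know of no earlier example of this regularity with a unique equilibrium. Our mechanism is a contagion in the spirit of Frankel and Pauzner \cite{FP}, combined with a quantitative form of the observation in \cite{La} that a typical player has little influence.

\medskip
Two questions remain open here. We do not know whether uniqueness from \emph{every} initial time and law suffices for convergence, nor whether monotone games are regular for arbitrarily strong time inconsistency. As in \cite{PR}, the convergence results apply to whichever $N$-player equilibria exist.

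\medskip
Section \ref{sec:set} fixes the setting. Sections \ref{sec:N} and \ref{sec:mf} describe the two games. Section \ref{sec:conv} contains the convergence theorem and the counterexample. The appendices treat monotone games and sampling errors.

\medskip
{\small\noindent\textbf{Notation.} Let $\cC:=C([0,T];\R^m)$ and $\|x\|_t:=\sup_{r\le t}|x_r|$, with $\|x\|:=\|x\|_T$. We write $x_{[t]}$ for the path stopped at $t$, and $\cC_t$ for the set of such paths. The action set $A$ is a compact metric space, whose distance is written $|a-a'|$. We identify $\mu\in\cP_2(\cC)$ with $\mu\otimes\delta_{a_0}\in\cP_2(\cC\times A)$, for a fixed $a_0\in A$. The empirical measure of an $N$-tuple is $L^N(\cdot)$, and $\E_t$ is conditional expectation at time $t$. If $\E_\tau\int_\tau^T|Z|^2\d t\le c^2$ for all stopping times $\tau$, then for $Y$ continuous and adapted and $\zeta$ predictable,
\begin{equation}\label{bmo}
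\E\int|Y|^2|Z|^2\d t\le c^2\,\E\sup_t|Y_t|^2,\qquad
\E\Big(\int|Z||\zeta|\,\d t\Big)^2\le4c^2\,\E\int|\zeta|^2\d t,\qquad
\E\Big(\int|Z|^2\d t\Big)^2\le2c^4.
\end{equation}
The first and third inequalities follow by integration by parts. The second follows from the first by duality and Doob's inequality; see also \cite{DT}.}

\section{Probabilistic setting}\label{sec:set}

A Polish probability space $(\Omega,\cF,\P)$ carries independent $d$-dimensional Brownian motions $W^i$ and, independently of them, i.i.d.\ square-integrable variables $X_0^i$. The $N$-player game uses the filtration generated by the first $N$ of each. The states $\X=(X^1,\dots,X^N)$ solve
\[
\d X^i_t=\sigma_t(X^i)\,\d W^i_t .
\]
We denote by $\P_{s,x}$ the law of the solution of this equation started at time $s$ with past $x\in\cC_s$.

The other data are Borel maps $b_t(x,\xi,a)\in\R^d$, $f_t(x,\xi,a)$, $g(x,\mu)$, $\varphi_1(x)$, $\varphi_2(\mu)$, and $G(m,n)$, where $\xi\in\cP_2(\cC\times A)$ and $\mu\in\cP_2(\cC)$. At time $t$, coefficients depend on $x$ only through $x_{[t]}$. Put $\beta:=\sigma b$. Measures are compared by a pseudo-distance $\sd\le\cW_2$ of one of two kinds:
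\begin{itemize}
\item[(W)] $\sd=\cW_2$;
\item[(H)] $\sd(\xi,\xi')=\|\int k\,\d(\xi-\xi')\|$, where $k$ is a $1$-Lipschitz map from $\cC\times A$ to a separable Hilbert space.
\end{itemize}
Case (W) is that of \cite{PR}. Case (H) includes finitely many Lipschitz statistics of paths and controls, as well as couplings that are Lipschitz in a negative Sobolev norm of sufficiently high order.

\begin{assumption}\label{ass:data}
There are constants $\sL\ge1$ and $K\ge0$ such that, uniformly in time,
\begin{enumerate}
\item $b$ is bounded, $|\varphi_1|,|\varphi_2|\le\sL$, and $G$ is $C^2$, with $\nabla G$ bounded by $\sL$ and $\sL$-Lipschitz on $[-\sL,\sL]^2$;
\item $\sigma,f,g,\varphi_1,\varphi_2$ have linear growth and are $\sL$-Lipschitz, using $\sd$ for measures;
\item $\beta$ is $\sL$-Lipschitz in $(\xi,a)$, Lipschitz in $x$ with some constant, and
\[
(x_t-x'_t)\cdot\big(\beta_t(x,\xi,a)-\beta_t(x',\xi,a)\big)\le-K|x_t-x'_t|^2+\sL|x_t-x'_t|\,\|x-x'\|_t .
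\]
\end{enumerate}
\end{assumption}

\begin{remark}
Any Lipschitz $\beta$ satisfies $(iii)$ with $K=0$. The dissipativity condition \cite[Assumption 5.1.$(x)$]{PR} has $-K\|x-x'\|^2$ on its right-hand side. Read literally it cannot hold, as one sees from two distinct paths with $x_t=x'_t$. We understand it as $(iii)$ with $K$ large.
\end{remark}

\section{The finitely many player game}\label{sec:N}

A profile is a predictable $A^N$-valued process $\balpha$. Put $\xi^N_t:=L^N(\X_{[t]},\balpha_t)$ and $\mu^N_t:=L^N(\X_{[t]})$. Let $\Q\sim\P$ be the Girsanov measure under which
\[
B^j:=W^j-\int_0^\cdot b_t(X^j,\xi^N_t,\alpha^j_t)\,\d t,\qquad j\le N,
\]
are independent Brownian motions. They have the martingale representation property \cite[Lemma 2.1]{PR}. Define
\[
U^i_t:=\E^\Q_t\Big[\int_t^Tf_r(X^i,\xi^N_r,\alpha^i_r)\,\d r+g(X^i,\mu^N_T)\Big],\quad
M^i_t:=\E_t^\Q[\varphi_1(X^i)],\quad R_t:=\E^\Q_t[\varphi_2(\mu^N_T)].
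\]
The reward of player $i$ at time $t$ is $V^i_t:=U^i_t+G(M^i_t,R_t)$. We write $\bU^i:=(U^i,M^i,R)$ and $Z^{ij}:=\d\langle V^i,B^j\rangle/\d t$.

Let $\mathcal O_N(t,\bx,\mathbf z)$ be the set of Nash equilibria $\mathbf a\in A^N$ of the static game with payoffs
\[
f_t\big(x^i,L^N(\bx,\mathbf a),a^i\big)+\sum_{j=1}^Nz^{ij}\cdot b_t\big(x^j,L^N(\bx,\mathbf a),a^j\big),\qquad i\le N .
\]

\begin{definition}\label{def:eq}
A profile is an \emph{equilibrium} if $\balpha_t\in\mathcal O_N(t,\X_{[t]},(Z^{ij}_t)_{i,j})$, $\d t\otimes\P$--a.e.
\end{definition}

Under the technical conditions stated there, \cite[Propositions 3.10 and 3.12]{PR} identify these profiles with the sub-game--perfect Nash equilibria. Our proofs use only Definition \ref{def:eq}. When $G=0$, the comparison theorem for BSDEs shows directly that an equilibrium is a Nash equilibrium in every sub-game.

\begin{assumption}\label{ass:ham}
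There is a Borel map $\Lambda_t(x,\mu,z)\in A$, $\sL$-Lipschitz in $(x,\mu,z)$ with $\sd$ for measures, which maximises $a\mapsto f_t(x,\xi,a)+z\cdot b_t(x,\xi,a)$ whenever $\mu$ is the first marginal of $\xi$. Moreover, every $\mathbf a\in\mathcal O_N(t,\bx,\mathbf z)$ satisfies
\begin{equation}\label{aleph}
\big|a^i-\Lambda_t(x^i,L^N(\bx),z^{ii})\big|\le\frac{\sL}N\Big(1+\|x^i\|+\sum_{j=1}^N|z^{ij}|\Big).
\end{equation}
\end{assumption}

This is \cite[Assumption 5.1.$(ii)$--$(iii)$]{PR}, without the arguments on which $\mathcal O_N$ does not depend. If the maximiser is unique and there is no interaction through the controls, the left-hand side of \eqref{aleph} vanishes. Assumptions \ref{ass:data} and \ref{ass:ham} are in force from now on.

\section{The mean-field game}\label{sec:mf}

\subsection{The decoupling field}

Fix a deterministic flow $(\xi_t)_{t\in[s,T]}$ with first marginals $\mu_t$, a past $x\in\cC_s$, and a Brownian motion $B$. The representative player is described by $\bU=(U,M,R)$ and
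\begin{equation}\label{mf}
\begin{aligned}
\d X_t&=\beta_t(X,\xi_t,\alpha_t)\,\d t+\sigma_t(X)\,\d B_t,& X_{[s]}&=x,\\
\d U_t&=-f_t(X,\xi_t,\alpha_t)\,\d t+Z^U_t\cdot\d B_t,& U_T&=g(X,\mu_T),\\
\d M_t&=Z^M_t\cdot\d B_t,\qquad R_t=\varphi_2(\mu_T),& M_T&=\varphi_1(X),\\
\alpha_t&=\Lambda_t\big(X,\mu_t,Z^U_t+\partial_mG(M_t,R_t)Z^M_t\big).
\end{aligned}
\end{equation}
Solutions are square-integrable and adapted to $B$. The flow is an \emph{equilibrium from $(s,\mu)$} if $\xi_t=\cL(X_{[t]},\alpha_t)$ when $x$ is drawn from $\mu$, independently of $B$.

\begin{definition}\label{def:field}
A \emph{Lipschitz field} on $[s_0,T]$ is a map $\bu(t,x,\mu)\in\R^3$, defined for $t\in[s_0,T]$, $x\in\cC_t$, and $\mu\in\cP_2(\cC_t)$, such that
\begin{enumerate}
\item $|\bu(t,x,\mu)-\bu(t,x',\mu')|\le\ell\big(\|x-x'\|+\cW_2(\mu,\mu')\big)$ for some constant $\ell$;
\item from every $(s,\mu)$ with $s\ge s_0$ there is an equilibrium flow for which, for every $x\in\cC_s$, the solution of \eqref{mf} satisfies $\bU_t=\bu(t,X_{[t]},\mu_t)$ on $[s,T]$.
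\end{enumerate}
The associated value is $v:=u^1+G(u^2,u^3)$. The game is \emph{regular} if there is a Lipschitz field on $[0,T]$.
\end{definition}

\begin{remark}\label{rem:weak}
Let $W:=B+\int b\,\d t$. The state $X$ is a functional of $W$, and $\bU$ is a functional of $X$. Hence $Z^U$, $Z^M$, and $\alpha$ are adapted to $W$. By Girsanov's theorem and It\^o's formula, $Y:=U+G(M,R)$ and $M$ then solve the system of \cite[Proposition 4.6]{PR}, which describes sub-game--perfect mean-field equilibria in the weak formulation.
\end{remark}

\subsection{A stability estimate}

The following notion covers both a mean-field player and one of the $N$ players. Consider a filtered probability space with a Brownian motion $B$. An \emph{agent} on $[s,t]$ consists of
\begin{itemize}
\item progressively measurable measure-valued processes $\xi$ and $\mu$, and a control $\alpha$;
\item a solution $X$ of the first equation in \eqref{mf}, with square-integrable $X_{[s]}$;
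\item a continuous process $\bU=(U,M,R)$ such that $U+\int_s^\cdot f_r(X,\xi_r,\alpha_r)\d r$, $M$, and $R$ are square-integrable martingales, and $|M|,|R|\le\sL$.
\end{itemize}
Let $Z^U,Z^M,Z^R$ be the densities of the brackets of $U,M,R$ with $B$, and set
\[
Z:=Z^U+\partial_mG(M,R)Z^M+\partial_nG(M,R)Z^R,\qquad\hat\alpha_r:=\Lambda_r(X,\mu_r,Z_r).
\]
For two agents driven by the same $B$, we mark the second with primes and write $\delta$ for differences. Put
\[
\sx_r:=\E\|\delta X\|_r^2,\qquad\sa:=\E\int_s^te^{\lambda r}|\delta\alpha_r|^2\d r,\qquad\hat\sa:=\E\int_s^te^{\lambda r}|\delta\hat\alpha_r|^2\d r .
\]

\begin{lemma}\label{lem:stab}
There is $\lambda=\lambda(\sL,T)$, and for each $\ell\ge1$ there are $\theta_\ell>0$ and $C$ depending only on $(\sL,T,\ell)$, with the following property. Suppose that $\theta:=(t-s)\wedge K^{-1}\le\theta_\ell$, and that
\begin{equation}\label{hyp}
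\E|\delta\bU_t|^2\le8\ell^2\sx_t+\eps,\quad
\E\,\sd^2(\mu_r,\mu_r')\le2\sx_t+\eps_r,\quad
\E\,\sd^2(\xi_r,\xi'_r)\le2\sx_t+2\E|\delta\alpha_r|^2+\eps_r,
\end{equation}
where $\eps_r\ge0$ and $\int_s^t\eps_r\d r\le\eps$. Then
\begin{equation}\label{contr}
\hat\sa\le\tfrac18\sa+C(\sx_s+\eps).
\end{equation}
If in addition $\alpha'=\hat\alpha'$ and $\E\int_s^t|\alpha_r-\hat\alpha_r|^2\d r\le\eps$, then
\begin{equation}\label{stab}
\sx_t+\E\Big[\sup_{r\in[s,t]}|\delta\bU_r|^2+\int_s^t|\delta\alpha_r|^2\d r\Big]\le C(\sx_s+\eps).
\end{equation}
\end{lemma}

\begin{proof}
Let $c_r:=\sd(\xi_r,\xi'_r)+|\delta\alpha_r|$. Below, $C_0$ depends only on $(\sL,T)$, and $C_\lambda$ may also depend on $\lambda$. By \eqref{hyp},
\begin{equation}\label{c}
\E\int_s^te^{\lambda r}c_r^2\,\d r\le6\sa+C_\lambda(\sx_t+\eps).
\end{equation}

\emph{Forward component.} Since $\theta^{-1}\le K+(t-s)^{-1}$, Young's inequality gives
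\[
2\sL|\delta X_r|c_r\le\big(K+(t-s)^{-1}\big)|\delta X_r|^2+\theta\sL^2c_r^2 .
\]
By Assumption \ref{ass:data}, the drift of $|\delta X|^2$ is therefore at most $((t-s)^{-1}+C_0)\|\delta X\|_r^2+\theta\sL^2c_r^2$. The Burkholder--Davis--Gundy and Gr\"onwall inequalities yield
\begin{equation}\label{fw}
\sx_t\le C_0\Big(\sx_s+\theta\,\E\int_s^tc_r^2\,\d r\Big).
\end{equation}

\emph{Backward components.} We have $|\delta f_r|\le\sL(\|\delta X\|_r+c_r)$. It\^o's formula for $e^{\lambda r}|\delta U_r|^2$ gives
\[
\E\int_s^te^{\lambda r}|\delta Z^U_r|^2\d r\le e^{\lambda T}\E|\delta U_t|^2+\lambda^{-1}\E\int_s^te^{\lambda r}|\delta f_r|^2\d r .
\]
As $\delta M$ and $\delta R$ are martingales,
\[
\E\Big[\sup_r\big(|\delta M_r|^2+|\delta R_r|^2\big)+\int_s^t\big(|\delta Z^M_r|^2+|\delta Z^R_r|^2\big)\d r\Big]\le5\,\E|\delta\bU_t|^2 .
\]
The remaining part of $\delta Z$ is bounded by $C_0(|\delta M|+|\delta R|)(|Z'^M|+|Z'^R|)$. Since $M'$ and $R'$ are martingales bounded by $\sL$, the first inequality in \eqref{bmo} bounds its squared $L^2$ norm by $C_0\E|\delta\bU_t|^2$. Using the Lipschitz continuity of $\Lambda$, then \eqref{hyp} and \eqref{c}, we obtain
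\begin{equation}\label{bw}
\hat\sa\le C_0\lambda^{-1}\sa+C_\lambda(\ell^2\sx_t+\eps).
\end{equation}

\emph{Conclusion.} Fix $\lambda$ so that $C_0/\lambda\le1/16$. For small $\theta$, \eqref{c} and \eqref{fw} give $\sx_t\le C_\lambda(\sx_s+\theta\sa+\eps)$. Inserting this into \eqref{bw} and decreasing $\theta_\ell$ proves \eqref{contr}. Under the additional hypothesis, $\sa\le2\hat\sa+2e^{\lambda T}\eps$, so $\sa\le C(\sx_s+\eps)$. The bound on $\sx_t$ follows, and Doob's inequality gives the bound on $\delta\bU$.
\end{proof}

\subsection{Regular games}

The next result is the analogue for \eqref{mf} of the usual continuation principle \cite{De,FI,BLL}.

\begin{proposition}\label{prop:field}
A Lipschitz field on $[t,T]$ is unique, and so are the flows and solutions in Definition {\rm\ref{def:field}}. These solutions depend Lipschitz-continuously on $x$ in $L^2$. Given the past up to time $r$, each of them continues as the solution from $(r,X_{[r]},\mu_r)$.

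If $\bu(t,\cdot)$ is $\ell$-Lipschitz and $(t-s)\wedge K^{-1}\le\theta_\ell$, the field extends to $[s,T]$. Hence either the game is regular, or there is $T_\star\in[0,T)$ such that the field exists on $(T_\star,T]$ with Lipschitz constants that are unbounded near $T_\star$.
\end{proposition}

\begin{proof}
Work on $[s,t]$, with an initial path $X_{[s]}$ of law $\mu$. Given a control $\alpha$, solve the Lipschitz McKean--Vlasov equation for $X$ with $\xi_r=\cL(X_{[r]},\alpha_r)$. Define $\bU$ by conditional expectations from $\bU_t=\bu(t,X_{[t]},\mu_t)$. This gives an agent, and any two such agents satisfy \eqref{hyp} with $\eps=0$. By \eqref{contr}, the map $\alpha\mapsto\hat\alpha$ is a contraction. The laws of its iterates from a constant control depend only on $\mu$, so the same holds for the flow of its fixed point.

Now freeze this flow. The same argument gives a unique solution from every initial path, deterministic or random. By \eqref{stab} it is Lipschitz in $x$, so the solution from a random path is obtained by substitution. In particular, the flow is the $\mu$-mixture of the individual solutions. Define $\bu(s,x,\mu):=\bU_s$.

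For two laws $\mu$ and $\mu'$, apply \eqref{stab} to an optimal coupling. The two flows are then $C\,\cW_2(\mu,\mu')$-close in the sense of \eqref{hyp}. A second application, to the individual solutions with $\eps=C\,\cW_2^2(\mu,\mu')$, shows that $\bu(s,\cdot)$ is Lipschitz with a constant depending only on $(\sL,T,\ell)$.

Uniqueness on $[r,t]$ gives $\bU_r=\bu(r,X_{[r]},\mu_r)$ and the restart property. Concatenation with the solutions on $[t,T]$ extends the field. Uniqueness and Lipschitz dependence on longer intervals follow by cutting them into short ones. Finally, the construction starts from $\bu(T,\cdot)=(g,\varphi_1,\varphi_2)$, which is $2\sL$-Lipschitz, and can be repeated with a fixed step while the Lipschitz constants stay bounded.
\end{proof}

Let $\|\phi\|_{\rm BL}:=\sup|\phi|+\mathrm{Lip}(\phi)$, and let $\bl\le\cW_2$ be the dual distance on $\cP_2(\cC)$.

\begin{assumption}\label{ass:mon}
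We have $b=b_t(x,a)$, $f=f^0_t(x,a)+F_t(x,\mu)$, and $\Lambda=\Lambda_t(x,z)$. The maps $b,f^0,F,g$ are bounded by $\sL$ and $\sL$-Lipschitz. Moreover:
\begin{enumerate}
\item for some $\kappa>0$, with $H_t(x,z):=\max_a\{f^0_t(x,a)+z\cdot b_t(x,a)\}$,
\[
H_t(x,z)-f^0_t(x,a)-z\cdot b_t(x,a)\ge\kappa\big|b_t(x,a)-b_t(x,\Lambda_t(x,z))\big|^2 ;
\]
\item $\varphi_2$ is $\sL$-Lipschitz for $\bl$, and each $\Psi\in\{g,F_t\}$ satisfies
\[
\int\big(\Psi(\cdot,\mu)-\Psi(\cdot,\mu')\big)\,\d(\mu-\mu')\le0,\qquad\|\Psi(\cdot,\mu)-\Psi(\cdot,\mu')\|_{\rm BL}\le\sL\,\bl(\mu,\mu');
\]
\item $G$ is $C^3$, and its derivatives of orders $1$ to $3$ are bounded by $\nu$ on $[-\sL,\sL]^2$.
\end{enumerate}
\end{assumption}

For example, take $A\subset\R^d$ convex, $b=a$, $f=-|a|^2/2$, and
\[
g=\varphi_1-\nu\varphi_1^2-\Big\langle k,\int k\,\d\mu\Big\rangle,\qquad G(m,n)=\nu m^2,
\]
with $k$ a bounded Lipschitz map on $\cC$. After rescaling $\nu$ and $\sL$, this mean--variance game with crowd aversion satisfies the assumption. Neither the coupling nor the horizon needs to be small.

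\begin{theorem}\label{thm:reg}
The game is regular in each of the following cases:
\begin{enumerate}
\item $T\wedge K^{-1}\le\theta_{2\sL}$;
\item Assumption {\rm\ref{ass:mon}} holds with $\nu\le\nu_0$, for some $\nu_0=\nu_0(\sL,T,\kappa)>0$.
\end{enumerate}
\end{theorem}

Case $(i)$ is Proposition \ref{prop:field} with $s=0$ and $t=T$. Case $(ii)$ is proved in Appendix \ref{app:mon}.

\section{The convergence result}\label{sec:conv}

Let $\bu$ be a Lipschitz field on $[s_0,T]$. For $s\ge s_0$, $\bx\in\cC_s^N$, and $\mu\in\cP_2(\cC_s)$, let $(\xi_t,\mu_t)$ be the flow from $(s,\mu)$. Let $(\bar X^j,\bar\alpha^j,\bar\bU^j)$ solve \eqref{mf} for this flow from $x^j$, with independent Brownian motions. Write $\bar\xi^N_t$ and $\bar\mu^N_t$ for the empirical measures of these copies, and define the sampling error
\[
\gamma_N(s,\bx,\mu):=\E\Big[\sd^2(\bar\mu^N_T,\mu_T)+\int_s^T\big(\sd^2(\bar\xi^N_t,\xi_t)+\sd^2(\bar\mu^N_t,\mu_t)\big)\d t\Big].
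\]
In case (H), let $\rho_N:=0$. In case (W), let
\[
\rho_N(s,\bx):=\inf_S\Big\{\frac1N\sum_{j=1}^N\E^{\P_{s,x^j}}[q_S^4]^{1/2}+\mathrm{diam}(S)^2\sqrt{|S|/N}\Big\},\qquad q_S(x):=\max_{a\in A}\mathrm{dist}\big((x,a),S\big),
\]
where $S$ ranges over the finite subsets of a countable dense subset of $\cC\times A$. Finally, put
\[
w^i(\bx):=1+\|x^i\|^2+\frac1N\sum_{j=1}^N\|x^j\|^2,\qquad r^i_N(s,\bx):=\rho_N(s,\bx)+\frac{w^i(\bx)}N .
\]

Given an equilibrium, $\Q^s_\omega$ denotes a regular conditional distribution of $\Q$ at time $s$. We drive the copies by the increments of $B^1,\dots,B^N$ after $s$, and set
\[
\mathcal E^i_s:=\sup_{t\in[s,T]}|\bU^i_t-\bar\bU^i_t|^2+\|X^i-\bar X^i\|^2+\int_s^T|\alpha^i_t-\bar\alpha^i_t|^2\d t .
\]

\begin{theorem}\label{thm:main}
Let $\bu$ be a Lipschitz field on $[s_0,T]$. There is a constant $C$ such that the following holds for every $N$, every equilibrium, and every $s\in[s_0,T]$. For a.e.\ $\omega$, with $\bx:=\X_{[s]}(\omega)$, for all $i\le N$ and all $\mu\in\cP_2(\cC_s)$,
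\begin{equation}\label{main}
\E^{\Q^s_\omega}[\mathcal E^i_s]\le C\big(\gamma_N(s,\bx,\mu)+r^i_N(s,\bx)\big).
\end{equation}
In particular, a bound of the same form holds for
\[
|V^i_s(\omega)-v(s,x^i,\mu)|^2+\int_s^T\cW_2^2\big(\Q^s_\omega\circ(\alpha^i_t)^{-1},\cL(\bar\alpha^i_t)\big)\,\d t .
\]
If $T\wedge K^{-1}\le\theta_{2\sL}$, the term $\rho_N$ can be omitted.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Suppose that the game is regular, and take $s=0$ and $\mu=\cL(X^1_0)$. Then $\E^\Q[\mathcal E^i_0]\to0$, uniformly over players and equilibria.
\item If moreover {\rm(H)} holds, then $\E^\Q[\mathcal E^i_0]\le C/N$, and in every sub-game
\[
|V^i_s-v(s,X^i_{[s]},\mu^N_s)|^2\le C\,w^i(\X_{[s]})/N\quad\text{a.s.}
\]
\item Suppose that {\rm(H)} holds, that $X^1$ has full support in $\cC$ under $\P$, and that an equilibrium is given for each $N$. The game is regular if and only if there are a function $\mathbf v$, a constant $C$, and numbers $\eps_N\to0$ such that, for all $s$ and $N$, a.s., for all $(x,\mu)$,
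\begin{equation}\label{iff}
|\bU^1_s-\mathbf v(s,x,\mu)|\le C\big(\|X^1-x\|_s+\cW_2(\mu^N_s,\mu)\big)+\eps_Nw^1(\X_{[s]}).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:counter}
There is a game satisfying Assumptions {\rm\ref{ass:data}} and {\rm\ref{ass:ham}}, in case {\rm(H)}, with $m=d=1$, $X^i_0=0$, $\sigma=1$, $G=0$, smooth bounded rewards, and no interaction through the controls, such that
\begin{enumerate}
\item the mean-field equilibrium is unique, and has control $0$ and value $0$;
\item the $N$-player game has an equilibrium for every $N$;
\item every sequence of equilibria satisfies
\[
\liminf_{N\to\infty}\min_{i\le N}V^i_0>0,\qquad\liminf_{N\to\infty}\frac1N\sum_{i=1}^N\E^\Q\int_0^T|\alpha^i_t|^2\d t>0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Take $K$ large and $\sd=\cW_2$, and let $\mu$ be the time-$s$ law of the mean-field equilibrium. Theorems {\rm\ref{thm:reg}} and {\rm\ref{thm:main}} then give the two estimates of \cite[Theorem 5.3]{PR}, without Assumption {\rm5.1.$(v)$} there. The sampling error involves the joint law of state and control, as it does in the proof in \cite{PR}.
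\item For that choice of $\mu$ and $s>0$, $\gamma_N$ need not vanish $\P$--a.s., because the empirical measure of the past approaches the driftless law under $\P$. The freedom to take $\mu=\mu^N_s$ is what gives convergence off the equilibrium path.
\item The rate $1/N$ is optimal. Take $X_0^i=0$, $\sigma=1$, $A$ a singleton, $b=f=G=0$, and $g(x,\mu)=|\int y_T\,\mu(\d y)|$. This game is regular, its limit value at time $0$ is $0$, and $|V^i_0|^2=2T/(\pi N)$.
\item In Theorem {\rm\ref{thm:counter}} the coupling vanishes identically near the mean-field equilibrium. No condition on the data near that equilibrium can therefore replace regularity, even together with uniqueness.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}

We use the following lemma, proved in Appendix \ref{app:samp}.

\begin{lemma}\label{lem:samp}
There is a constant $C$, independent of $N$, such that
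\begin{enumerate}
\item $\gamma_N(s,\bx,L^N(\bx))\le C\,r^i_N(s,\bx)$;
\item $\E[r^i_N(t,\X_{[t]})]\le C\,r^i_N(s,\bx)$ whenever $t\ge s$, $\X_{[s]}=\bx$, and $\d X^j=\sigma(X^j)(c^j\d t+\d B^j)$ with adapted drifts $|c^j|\le\|b\|_\infty$;
\item if $s_0=0$, then $\E[\gamma_N(0,\X_0,\cL(X^1_0))+r^i_N(0,\X_0)]$ tends to $0$, and is at most $C/N$ in case {\rm(H)}.
\end{enumerate}
\end{lemma}

Let $\ell\ge2\sL$ be a Lipschitz constant of $\bu$, and cover $[s_0,T]$ by a grid of mesh at most $\theta_\ell$. We prove \eqref{main} by induction on the number of grid points after $s$. For $s=T$ it follows from the Lipschitz continuity of $(g,\varphi_1,\varphi_2)$ for $\sd$. Now fix $s<T$, and assume \eqref{main} at all grid points $t>s$.

\medskip\noindent\textbf{Step 1: two consequences of the induction hypothesis.}
Let $t>s$ be a grid point, and write $\by:=\X_{[t]}$. Apply \eqref{main} at time $t$ with the measure $L^N(\by)$. By Lemma \ref{lem:samp}.$(i)$, a.s.,
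\begin{equation}\label{one}
|\bU^i_t-\bu(t,y^i,L^N(\by))|^2\le C\,r^i_N(t,\by).
\end{equation}
Apply it again with an arbitrary measure $\mu'$, and eliminate $\bU^i_t$. Then a.s., for all $\mu'$,
\begin{equation}\label{two}
|\bu(t,y^i,L^N(\by))-\bu(t,y^i,\mu')|^2\le C\big(\gamma_N(t,\by,\mu')+r^i_N(t,\by)\big).
\end{equation}
This second bound involves only the configuration $\by$. It is what allows us to pass from $\cW_2$ to $\sd$.

\medskip\noindent\textbf{Step 2: estimates at the grid points.}
For a.e.\ $\omega$, the following hold under $\Q^s_\omega$: the values at time $s$ are deterministic, the martingale properties of Section \ref{sec:N} persist, and \eqref{one} and \eqref{two} are valid. This set of $\omega$ does not depend on $\mu$. Fix such an $\omega$ and any $\mu$, write $\E$ for $\E^{\Q^s_\omega}$, and put
\[
\eps^i:=\gamma_N(s,\bx,\mu)+r^i_N(s,\bx),\qquad\sx^i_t:=\E\|X^i-\bar X^i\|_t^2,\qquad\sx_t:=\frac1N\sum_{j=1}^N\sx^j_t .
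\]
The average $\bar\eps$ of the $\eps^j$ is at most $2\eps^i$, for every $i$.

By Girsanov's theorem, the laws of $\X$ and $\bar\X$ are both equivalent to $\bigotimes_j\P_{s,x^j}$. Hence \eqref{two} also holds for $\by=\bar\X_{[t]}$ and $\mu'=\mu_t$. Decompose
\begin{align*}
\bU^i_t-\bar\bU^i_t={}&\big[\bU^i_t-\bu(t,X^i_{[t]},\mu^N_t)\big]+\big[\bu(t,X^i_{[t]},\mu^N_t)-\bu(t,\bar X^i_{[t]},\bar\mu^N_t)\big]\\
&+\big[\bu(t,\bar X^i_{[t]},\bar\mu^N_t)-\bu(t,\bar X^i_{[t]},\mu_t)\big].
\end{align*}
We bound the three terms by \eqref{one}, by the Lipschitz continuity of $\bu$, and by \eqref{two}, respectively. The restart property in Proposition \ref{prop:field} gives
\[
\E[\gamma_N(t,\bar\X_{[t]},\mu_t)]\le\gamma_N(s,\bx,\mu).
\]
Together with Lemma \ref{lem:samp}.$(ii)$, applied to $\X$ and to $\bar\X$, this yields
\begin{equation}\label{term}
\E|\bU^i_t-\bar\bU^i_t|^2\le4\ell^2(\sx^i_t+\sx_t)+C\eps^i .
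\end{equation}
The constant from the induction hypothesis multiplies only $\eps^i$. The same mesh can therefore be used at every stage.

\medskip\noindent\textbf{Step 3: estimates for the environments and the controls.}
Since $\sd\le\cW_2$, the triangle inequality gives
\begin{equation}\label{env}
\begin{aligned}
\E\,\sd^2(\mu^N_r,\mu_r)&\le2\sx_r+2\E\,\sd^2(\bar\mu^N_r,\mu_r),\\
\E\,\sd^2(\xi^N_r,\xi_r)&\le2\sx_r+\frac2N\sum_{j=1}^N\E|\alpha^j_r-\bar\alpha^j_r|^2+2\E\,\sd^2(\bar\xi^N_r,\xi_r).
\end{aligned}
\end{equation}
The last terms in both lines have time integral at most $2\gamma_N(s,\bx,\mu)$.

Player $i$ is an agent driven by $B^i$, with $\hat\alpha^i=\Lambda(X^i,\mu^N,Z^{ii})$. The rewards have linear growth and $M^i,R$ are bounded, so It\^o's isometry gives $\E\int_s^T\sum_j|Z^{ij}|^2\d r\le Cw^i(\bx)$. By \eqref{aleph} and the Cauchy--Schwarz inequality,
\begin{equation}\label{defect}
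\E\int_s^T|\alpha^i_r-\hat\alpha^i_r|^2\d r\le C\,w^i(\bx)/N\le C\eps^i .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
Enlarge the space by an independent label $I$, uniform on $\{1,\dots,N\}$ and known at time $s$. Player $I$ and copy $I$ are two agents driven by $B^I$. By \eqref{term}--\eqref{defect}, they satisfy the hypotheses of Lemma \ref{lem:stab} on each grid interval in $[s,T]$, with $\eps=C\bar\eps$. We apply \eqref{stab} on these intervals from left to right, starting from $\sx_s=0$, and obtain
\[
\frac1N\sum_{j=1}^N\E[\mathcal E^j_s]\le C\bar\eps .
\]
Now fix $i$. All averages over the population in \eqref{term} and \eqref{env} are now bounded by $C\eps^i$. Lemma \ref{lem:stab} therefore applies to player $i$ and copy $i$, with $\eps=C\eps^i$, and gives \eqref{main}. There are finitely many grid points, so the constant is uniform in $s$.

The bound on values and on laws of controls follows, because $\bar\bU^i_s=\bu(s,x^i,\mu)$ and $G$ is Lipschitz on $[-\sL,\sL]^2$. If $T\wedge K^{-1}\le\theta_{2\sL}$, use the single interval $[s,T]$. Then \eqref{term} at $t=T$ follows directly from the Lipschitz continuity of the data, with $\ell=2\sL$ and without $\rho_N$. \qed

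\begin{proof}[Proof of Corollary \ref{cor}]
Parts $(i)$ and $(ii)$ follow from \eqref{main} and Lemma \ref{lem:samp}. For a regular game, \eqref{one} holds at every time, and gives \eqref{iff} with $\mathbf v=\bu$.

Conversely, assume \eqref{iff} and fix $(s,x,\mu)$. By full support, we can choose $\omega_N$ outside the exceptional sets such that $X^1_{[s]}(\omega_N)\to x$ and $\mu^N_s(\omega_N)\to\mu$ in $\cW_2$. Then $w^1$ stays bounded, and $\bU^1_s(\omega_N)\to\mathbf v(s,x,\mu)$. Passing to the limit in \eqref{iff}, written at another point $(x',\mu')$, shows that $\mathbf v(s,\cdot)$ is $C$-Lipschitz. If the game were not regular, Theorem \ref{thm:main} on $[s,T]$ would give $\mathbf v(s,\cdot)=\bu(s,\cdot)$ for all $s>T_\star$. This contradicts Proposition \ref{prop:field}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Take $T=2h$, $A=[-2,2]$, $b=a$, $f=-a^2/2$, and $\varphi_1=\varphi_2=G=0$. Then $\Lambda$ is the projection onto $A$. With $\psi:=2+\tanh$, let
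\[
g(x,\mu):=\big(\psi(x_h)+\psi(x_T-x_h)\big)\,\Gamma\Big(\int\big(\psi(y_T-y_h)-\psi(y_h)\big)\mu(\d y)\Big).
\]
Here $\Gamma:\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,\vartheta/2]$, and equal to $1$ on $[\vartheta,\infty)$. We choose $h$ in Steps 2 and 3, and $\vartheta>0$ in Step 5. No constant in Steps 2--4 depends on $N$ or $\Gamma$. Let $P_t$ be the heat semigroup of Brownian motion.

\medskip\noindent\textbf{Step 1: the two games.}
Against a deterministic flow, the factor $\Gamma(\cdots)$ is a constant. The representative player then faces the same control problem on $[0,h]$ and on $[h,T]$, in terms of the increment of the state. This problem has a unique optimal control, so $X_h$ and $X_T-X_h$ have the same law. In equilibrium the constant is thus $\Gamma(0)=0$, and the control and value vanish. Conversely, the zero control is an equilibrium. This proves $(i)$.

For $(ii)$, consider on each half of $[0,T]$ the Nash system
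\[
\partial_tV^i+\tfrac12\Delta V^i+\sum_{j=1}^N\Lambda(\partial_jV^j)\,\partial_jV^i-\tfrac12\Lambda(\partial_iV^i)^2=0,\qquad i\le N .
\]
Its non-linearity is locally Lipschitz with linear growth, and $\|\nabla P_t\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty$. A contraction argument and the singular Gr\"onwall lemma therefore give a global mild solution in $W^{1,\infty}$, locally Lipschitz in the terminal data. Solve the system first on $[h,T]$, in the increments, with $\X_h$ as a parameter. The value at time $h$ is bounded and Lipschitz in this parameter, and serves as terminal condition on $[0,h]$. It\^o's formula shows that $\alpha^i=\Lambda(\partial_iV^i)$ is an equilibrium.

Now fix any equilibrium. For $t\in[h,T]$, put
\[
Y^i_t:=X^i_t-X^i_h,\qquad\chi:=\Gamma\Big(\frac1N\sum_{i=1}^N\big(\psi(Y^i_T)-\psi(X^i_h)\big)\Big),\qquad y_t:=\E^\Q_t[\chi].
\]

\medskip\noindent\textbf{Step 2: a player with no influence.}
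We construct the feedback of a fictitious player who takes $\chi$ as given. It solves
\begin{equation}\label{p}
p_t=y_tP_{T-t}\psi'+\E^\Q_t\int_t^TP_{r-t}(p_rp_r')\,\d r,\qquad t\in[h,T],
\end{equation}
where primes now denote space derivatives. Consider the progressively measurable $H^4(\R)$-valued processes satisfying
\[
\|p_t\|_{H^4}\le2\|\psi'\|_{H^4},\qquad|p_t-y_t\psi'|\le\tfrac12y_t\psi',
\]
with the uniform $H^4$ norm. The space $H^4$ is an algebra, and $\|P_\tau\phi'\|_{H^4}\le C\tau^{-1/2}\|\phi\|_{H^4}$. For small $h$, the right-hand side of \eqref{p} is therefore a contraction that preserves the first constraint.

Since $|\psi''|\le2\psi'$, we have $\psi'(x+z)\le e^{2|z|}\psi'(x)$. Hence $|P_\tau\psi'-\psi'|\le\psi'/4$ for $\tau\le h$, if $h$ is small. Also $|p_rp'_r|\le Cy_r\psi'$ and $\E^\Q_t[y_r]=y_t$, so the last term in \eqref{p} is at most $Ch\,y_t\psi'$ in modulus. The second constraint is thus preserved for small $h$. We obtain a solution with
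\begin{equation}\label{plow}
\tfrac12y_t\psi'\le p_t\le\tfrac32 .
\end{equation}

Set
\[
\cU_t:=y_tP_{T-t}\psi+\frac12\,\E^\Q_t\int_t^TP_{r-t}(p_r^2)\,\d r,
\]
so that $\cU'=p$ and $\cU_T=\chi\psi$. The process $\cU_t+\frac12\int_h^t(p'_r+p_r^2)\d r$ is a bounded martingale in the Hilbert space $\mathsf H:=\R\psi\oplus H^3(\R)$. Its component along $\psi$ is $y$. Writing its differential as $\sum_j\cZ^j\d B^j$, we have
\begin{equation}\label{infl}
\sum_{j=1}^N\E^\Q_t\int_t^T\|\cZ^j_r\|_{\mathsf H}^2\,\d r\le C .
\end{equation}

\medskip\noindent\textbf{Step 3: the actual players are close to this feedback.}
Let $e^i_t:=\alpha^i_t-p_t(Y^i_t)$ and $D^i_t:=V^i_t-\psi(X^i_h)y_t-\cU_t(Y^i_t)$, so that $D^i_T=0$. The evaluation map $(u,x)\mapsto u(x)$ is $C^2$ on $\mathsf H\times\R$, by Sobolev embedding. It\^o's formula in Hilbert space \cite{DZ} gives
\[
\d D^i_t=\Big(\tfrac12|e^i_t|^2-(\cZ^i_t)'(Y^i_t)\Big)\d t+\sum_{j=1}^N\zeta^{ij}_t\,\d B^j_t,\qquad\big|Z^{ii}_t-p_t(Y^i_t)-\zeta^{ii}_t\big|\le C\|\cZ^i_t\|_{\mathsf H}.
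\]
Since $\alpha^i=\Lambda(Z^{ii})$ and $p=\Lambda(p)$, we have $|e^i|\le|\zeta^{ii}|+C\|\cZ^i\|_{\mathsf H}$, and also $|e^i|\le4$. The drift of $D^i$ is therefore bounded by $2|\zeta^{ii}|+C\|\cZ^i\|_{\mathsf H}$. As $D^i_T=0$, taking conditional variances gives
\[
\E^\Q_t\int_t^T|\zeta^{ii}_r|^2\d r\le8h\,\E^\Q_t\int_t^T|\zeta^{ii}_r|^2\d r+C\,\E^\Q_t\int_t^T\|\cZ^i_r\|^2_{\mathsf H}\d r .
\]
Fix $h\le1/16$, small enough for Step 2. Summing over $i$ and using \eqref{infl}, we find a constant $C_0$ such that
\begin{equation}\label{ent}
\frac12\sum_{i=1}^N\E^\Q_t\int_t^T|e^i_r|^2\d r\le C_0,\qquad t\in[h,T].
\end{equation}

\medskip\noindent\textbf{Step 4: a change of measure.}
Let $\tilde\Q$ be the Girsanov measure under which each $Y^i$ has drift $p_t(Y^i_t)$ on $[h,T]$. Put $\tilde y_t:=\E^{\tilde\Q}_t[\chi]$. The left-hand side of \eqref{ent} is the conditional relative entropy of $\Q$ with respect to $\tilde\Q$. With $c_0:=2(C_0+1)$, the entropy inequality and convexity give
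\[
c_0(1-y_t)\le C_0+\log\E^{\tilde\Q}_t\big[e^{c_0(1-\chi)}\big]\le C_0+\log\big(1+e^{c_0}(1-\tilde y_t)\big).
\]
Setting $\eta:=e^{-c_0}$, we deduce that
\begin{equation}\label{half}
\tilde y_t\ge1-\eta\quad\Longrightarrow\quad y_t\ge\tfrac12 .
\end{equation}
The function $\sk(r):=\frac18\min\{1,(r-1+\eta)^+/\eta\}$ is non-decreasing and Lipschitz, and \eqref{half} gives $\sk(\tilde y_t)\le y_t/4$.

\medskip\noindent\textbf{Step 5: a travelling wave.}
Let $\spd:=\frac12\int_{-1}^1\sk=\eta/32$. The function $r\mapsto2\int_r^1(\sk-\spd)$ is concave, vanishes at $\pm1$, and is positive in between. The solution of
\[
\Theta'=2\int_\Theta^1(\sk(r)-\spd)\,\d r,\qquad\Theta(0)=0,
\]
therefore increases from $-1$ to $1$, and satisfies $\frac12\Theta''=(\spd-\sk(\Theta))\Theta'$.

Next, let $\Psi(t,\cdot):=(2\spd)^{-1}\log P_{T-t}e^{2\spd\psi}$. Then
\[
\partial_t\Psi+\tfrac12\Psi''=-\spd(\Psi')^2,\qquad0<\Psi'\le e^{4\spd}P_{T-t}\psi'\le2\psi' .
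\]
By Jensen's inequality, $\Psi(h,0)>P_h\psi(0)=2$. We now fix $\vartheta:=(\Psi(h,0)-2)/3$. Put
\[
S_t:=\frac1N\sum_{i=1}^N\big(\Psi(t,Y^i_t)-\psi(X^i_h)\big),\qquad q_t:=\frac1N\sum_{i=1}^N\Psi'(t,Y^i_t)^2\le4 .
\]
Then $\chi=\Gamma(S_T)$ and $\d\langle S\rangle_t=q_t\,\d t/N$. By \eqref{plow}, $p_t\ge y_t\Psi'/4\ge\sk(\tilde y_t)\Psi'$. The drift of $S$ under $\tilde\Q$ is thus at least $q_t(\sk(\tilde y_t)-\spd)$.

Let $\underline y_t:=\Theta(N(S_t-\vartheta))$. By It\^o's formula, its drift under $\tilde\Q$ is at least
\[
Nq_t\,\Theta'\big(N(S_t-\vartheta)\big)\big(\sk(\tilde y_t)-\sk(\underline y_t)\big)\ge-CN(\underline y_t-\tilde y_t)^+ .
\]
Moreover, $\underline y_T\le\mathbf 1_{\{S_T>\vartheta\}}\le\chi$. Hence
\[
\underline y_t-\tilde y_t\le CN\,\E^{\tilde\Q}_t\int_t^T(\underline y_r-\tilde y_r)^+\d r,
\]
and Gr\"onwall's lemma gives $\underline y\le\tilde y$.

On the event $E_N:=\{\frac1N\sum_i\psi(X^i_h)\le2+\vartheta\}$ we have $S_h\ge2\vartheta$, and so $\tilde y_h\ge\Theta(N\vartheta)$. This exceeds $1-\eta$ for large $N$. By \eqref{half},
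\begin{equation}\label{contag}
\E^\Q[\chi]\ge\tfrac12\Q(E_N)\quad\text{for all large }N .
\end{equation}

\medskip\noindent\textbf{Step 6: conclusion.}
Let $\mathcal D_N:=\frac1N\sum_i\E^\Q\int_0^T|\alpha^i_t|^2\d t$, and suppose that $\mathcal D_N\to0$ along a subsequence. Since $X^i=B^i+\int\alpha^i\d t$, the averages of $\psi(X^i_h)$ and of $\psi(Y^i_T)$ both tend to $2$ in probability. Then $\Q(E_N)\to1$ and $\E^\Q[\chi]\to0$, which contradicts \eqref{contag}. Hence $\liminf_N\mathcal D_N>0$.

Let $\Q^i$ be the measure obtained when player $i$ deviates to the zero control. Since $1\le\psi\le3$,
\[
0\le2\,\E^{\Q^i}[\chi]\le V^i_0\le6\,\E^\Q[\chi]-\frac12\,\E^\Q\int_0^T|\alpha^i_t|^2\d t .
\]
Averaging over $i$ gives $\E^\Q[\chi]\ge\mathcal D_N/12$. The second moment of $\d\Q/\d\Q^i$ under $\Q^i$ is at most $e^{4T}$, so $\E^\Q[\chi]^2\le e^{4T}\E^{\Q^i}[\chi]$. Therefore $V^i_0\ge2e^{-4T}(\mathcal D_N/12)^2$ for every $i$. \qed

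\appendix
\section{Monotone games}\label{app:mon}

\begin{proof}[Proof of Theorem \ref{thm:reg}.$(ii)$]
By Proposition \ref{prop:field}, it suffices to bound the Lipschitz constant of $\bu(s,\cdot)$ uniformly in $s$, wherever the field exists. Assume $\nu\le1$. All constants below depend only on $(\sL,T,\kappa)$.

By Remark \ref{rem:weak}, we may realise all solutions on Wiener space, with $\d X=\sigma(X)\d W$. Write $b_t:=b_t(X,\Lambda_t(X,Z_t))$. Then $Y=U+G(M,R)$ and $M$ satisfy
\begin{align*}
Y_t&=g(X,\mu_T)+G(\varphi_1(X),R)+\int_t^T\Big(H_r(X,Z_r)+F_r(X,\mu_r)-\tfrac12\partial^2_{mm}G(M_r,R)|Z^M_r|^2\Big)\d r-\int_t^TZ_r\cdot\d W_r,\\
M_t&=\varphi_1(X)+\int_t^TZ^M_r\cdot b_r\,\d r-\int_t^TZ^M_r\cdot\d W_r .
\end{align*}
The player's law has density $D:=\mathcal E(\int_s^\cdot b\cdot\d W)_T$. Since $U$, $M$, $f$, and $b$ are bounded, It\^o's formula for $U^2$ and $M^2$ shows that \eqref{bmo} applies to $Z$ and $Z^M$, with $c\le C$. Put
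\[
\Pi:=G(\varphi_1(X),R)-\frac12\int_s^T\partial^2_{mm}G(M_r,R)|Z^M_r|^2\d r .
\]

\noindent\textbf{Step 1: individual stability.}
Take two solutions, from $(s,x,\mu)$ and $(s,x',\mu')$. Let
\[
e:=\sup_{t\in[s,T]}\bl(\mu_t,\mu'_t),\qquad\Delta:=\|x-x'\|+e .
\]
Let $\mathsf y$ and $\mathsf m$ be the $\mathbb S^2\times\mathbb H^2$ norms of $(\delta Y,\delta Z)$ and $(\delta M,\delta Z^M)$. We have
\[
\E\|\delta X\|^2\le C\|x-x'\|^2,\qquad|\delta R|\le\sL e,\qquad|\delta b_t|\le C(\|\delta X\|_t+|\delta Z_t|).
\]
We use the standard $L^2$ stability estimate for BSDEs with drivers that are Lipschitz in $z$ \cite[Section 4.2]{Zh}. In the equation for $M$, the perturbation of the driver is $Z'^M\cdot\delta b$. So \eqref{bmo} gives $\mathsf m\le C(\Delta+\mathsf y)$.

In the equation for $Y$, the perturbation of $H+F$ is at most $C(1+|Z'|)\|\delta X\|_t+Ce$. That of the term involving $G$ is at most
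\[
C\nu\Big(\big(|Z^M|+|Z'^M|\big)|\delta Z^M|+\big(|\delta M|+|\delta R|\big)|Z'^M|^2\Big).
\]
By \eqref{bmo}, $\|\delta\Pi\|_{L^2}\le C\nu(\Delta+\mathsf m)$ and $\mathsf y\le C\Delta+C\nu\mathsf m$. For small $\nu$, we conclude that
\begin{equation}\label{ind}
\mathsf y+\mathsf m\le C\Delta,\qquad\|\delta\Pi\|_{L^2}\le C\nu\Delta .
\end{equation}

Interpolate linearly between the two drifts, and use H\"older's and the Burkholder--Davis--Gundy inequalities. For $p\in\{1,2\}$, this gives
\[
\|\delta D\|_{L^p}\le C\Big\|\Big(\int_s^T|\delta b|^2\d t\Big)^{1/2}\Big\|_{L^{2p}} .
\]
If $x=x'$, the argument for \eqref{ind} applies conditionally at each stopping time $\tau$, and gives $\E_\tau\int_\tau^T|\delta b|^2\d t\le Ce^2$. With the last inequality in \eqref{bmo}, we obtain
\begin{equation}\label{dens}
\|\delta D\|_{L^1}\le C\Delta,\qquad\text{and}\qquad\|\delta D\|_{L^2}\le Ce\quad\text{if }x=x' .
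\end{equation}

\noindent\textbf{Step 2: duality.}
We adapt the argument of Lasry and Lions \cite{LL}. Let $\Q_x$ and $\Q'_x$ be the laws of the player started from $x$ in the flows $(\mu_t)$ and $(\mu'_t)$. Let $\tilde\mu_t$ be the law of $X_{[t]}$ under $\int\Q_x\,\mu'(\d x)$, and put
\[
\mathcal H:=\frac12\int\E^{\Q'_x}\Big[\int_s^T|\delta b|^2\d t\Big]\mu'(\d x).
\]
If $\|\phi\|_{\rm BL}\le1$, then $x\mapsto\E^{\Q_x}[\phi(X_{[t]})]$ has BL norm at most $C$, by \eqref{dens} with $e=0$. This and Pinsker's inequality give
\begin{equation}\label{pins}
\bl(\tilde\mu_t,\mu_t)\le C\,\bl(\mu,\mu'),\qquad\bl(\tilde\mu_t,\mu'_t)^2\le2\mathcal H .
\end{equation}

Let $\Xi:=g(X,\mu_T)+\int_s^TF_t(X,\mu_t)\d t+\Pi$, and define $\Xi'$ likewise. Evaluate each of the two equations for $Y$ under both $\Q_x$ and $\Q'_x$. By Assumption \ref{ass:mon}.$(i)$,
\begin{align*}
\E^{\Q_x}\Big[\Xi+\int f^0_t(X,\alpha_t)\d t\Big]=Y_s&\ge\E^{\Q'_x}\Big[\Xi+\int f^0_t(X,\alpha'_t)\d t+\kappa\int|\delta b|^2\d t\Big],\\
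\E^{\Q'_x}\Big[\Xi'+\int f^0_t(X,\alpha'_t)\d t\Big]=Y'_s&\ge\E^{\Q_x}\Big[\Xi'+\int f^0_t(X,\alpha_t)\d t\Big].
\end{align*}
Add these inequalities and integrate against $\mu'$. By \eqref{ind} and \eqref{dens}, the contribution of $\delta\Pi$ is at most $C\nu e^2$. Hence, with $\delta g:=g(\cdot,\mu_T)-g(\cdot,\mu'_T)$ and $\delta F_t$ defined likewise,
\[
2\kappa\mathcal H\le\int\delta g\,\d(\tilde\mu_T-\mu'_T)+\int_s^T\!\!\int\delta F_t\,\d(\tilde\mu_t-\mu'_t)\,\d t+C\nu e^2 .
\]
Write $\tilde\mu_t-\mu'_t=(\mu_t-\mu'_t)+(\tilde\mu_t-\mu_t)$. The first part contributes a non-positive amount, by monotonicity. The second contributes at most $Ce\,\bl(\mu,\mu')$, by Assumption \ref{ass:mon}.$(ii)$ and \eqref{pins}. Using \eqref{pins} again,
\[
e^2\le4\mathcal H+C\,\bl(\mu,\mu')^2\le Ce\,\bl(\mu,\mu')+C\nu e^2+C\,\bl(\mu,\mu')^2 .
\]
For small $\nu$, this gives $e\le C\,\cW_2(\mu,\mu')$. The required Lipschitz bound now follows from \eqref{ind}.
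\end{proof}

\section{Sampling errors}\label{app:samp}

\begin{proof}[Proof of Lemma \ref{lem:samp}]
Since $b$ is bounded and $\sigma$ has linear growth, a process as in $(ii)$ satisfies $\E\|X^j\|^2\le C(1+\|x^j\|^2)$. By Girsanov's theorem and the Cauchy--Schwarz inequality, for Borel $\phi\ge0$,
\begin{equation}\label{gir}
\E[\phi(X^j)]\le C\,\E^{\P_{s,x^j}}[\phi^2]^{1/2}.
\end{equation}
The first bound proves $(ii)$ for $w^i$. Applying \eqref{gir} to $\phi(y)=\E^{\P_{t,y_{[t]}}}[q_S^4]^{1/2}$, and using the tower property, proves it for $\rho_N$.

For $(i)$, take $\mu=L^N(\bx)$. The pairs $\zeta^j:=(\bar X^j,\bar\alpha^j_t)$ are independent. After stopping at $t$, their average law $\bar\zeta$ is $\xi_t$. In case (H),
\[
\E\,\sd^2(\bar\xi^N_t,\xi_t)=\frac1{N^2}\sum_{j=1}^N\mathrm{Var}\big(k(\bar X^j_{[t]},\bar\alpha^j_t)\big)\le\frac{C\,w^i(\bx)}N,
\]
and the same bound holds for the first marginals.

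In case (W), stopping and taking marginals decrease $\cW_2$, so it suffices to compare $L^N(\zeta)$ with $\bar\zeta$. Project both measures onto $S$. Each projection has expected squared cost at most $\frac1N\sum_j\E[q_S(\bar X^j)^2]$. The empirical mass of a point $z\in S$ has variance at most $\pi_z/N$, where $\pi_z$ is its mean. The expected total variation between the projected measures is therefore at most $\sum_z\sqrt{\pi_z/N}\le\sqrt{|S|/N}$. Thus
\[
\E\,\cW_2^2\big(L^N(\zeta),\bar\zeta\big)\le\frac6N\sum_{j=1}^N\E[q_S(\bar X^j)^2]+3\,\mathrm{diam}(S)^2\sqrt{|S|/N},
\]
and \eqref{gir} gives $(i)$.

For $(iii)$, the pairs $\zeta^j$ are i.i.d.\ once the initial conditions are integrated out, and the same computations apply. In case (H) they give $C/N$. In case (W), for every $S$, they bound the quantity in $(iii)$ by
\[
C\Big(\E\big[\E^{\P_{0,X^1_0}}[q_S^4]^{1/2}\big]+\mathrm{diam}(S)^2\sqrt{|S|/N}+1/N\Big).
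\]
Let $N\to\infty$, and then let $S$ increase to the dense set. By compactness of $A$, $q_S$ decreases to $0$ pointwise. Since $q_S(x)\le C(1+\|x\|)$ along this sequence, dominated convergence completes the proof.
\end{proof}

\end{document}
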